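\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\zd}{z^\dagger}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\Hc}{\mathsf{H}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

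\title{A state-independent quantum energy inequality in the sinh-Gordon model\\ at arbitrary particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the energy density of the sinh-Gordon model, averaged in time along an inertial worldline, is bounded below by a constant that is independent of the state, and in particular of its particle number. The model is defined on the infinite line by its scattering function and form factors. The result holds at every coupling, including the self-dual one, and for every averaging function that is the square of a real Schwartz function. For this model it confirms an expectation of Bostelmann and Cadamuro, who had established the inequality in one-particle states. We also show that the averaged pressure is bounded below, which is false for the free scalar field.
\end{abstract}

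\section{Introduction}

Positivity of the total energy does not carry over to the energy density of a quantum field: at a point, its expectation values are unbounded below \cite{EGJ}. Time averages are expected to behave better. One says that a \emph{state-independent quantum energy inequality} (QEI) holds if for every smooth, real, rapidly decaying function $g$ there is a constant $c_g$ with
\begin{equation}\label{eq:qei}
 \langle\Psi,T^{00}(g^2)\Psi\rangle\ge -c_g\|\Psi\|^2,\qquad T^{00}(g^2)=\int dt\,g(t)^2\,T^{00}(t,0),
\end{equation}
for all vectors $\Psi$ in the domain of the theory. Such bounds are well understood for free fields \cite{Fla97,FE98} and for two-dimensional conformal theories \cite{FH05}.

Integrable models in 1+1 dimensions allow one to test \eqref{eq:qei} in the presence of scattering. The inequality holds in the massive Ising model \cite{BCF13}, and for other constant scattering functions \cite{BCM23}; there the energy density is quadratic in creation and annihilation operators. For rapidity-dependent scattering functions, Bostelmann and Cadamuro \cite[Thm.~5.1]{BC16} proved \eqref{eq:qei} for \emph{one-particle} vectors, under a growth condition that the sinh-Gordon model satisfies. They expected the restriction on the particle number to be unnecessary, and named the poles of the higher form factors as the obstacle. Their theorem has since been extended to several particle species and bound states, still at one-particle level \cite{BCM23}, and two-particle states of the sinh-Gordon model have been studied numerically \cite{Man23}. In a different framework, a QEI is available for the sine-Gordon model at small coupling with an adiabatic cutoff \cite{FC22}.

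In this article we prove \eqref{eq:qei} for the canonical stress-energy tensor of the sinh-Gordon model, at every coupling, and for arbitrary superpositions of vectors with any number of particles. We work directly with the form factors. In particular, we do not assume the convergence of the form factor series on which the derivation of the Wightman axioms in \cite{KS25} rests.

The proof draws on several known ideas. We use the free field representation of the form factors due to Lukyanov and Brazhnikov \cite{Luk97,BL98}, in the explicit form studied by Babujian and Karowski \cite{BK02}. We write the stress-energy tensor as the second derivative of a one-sided boost generator, as is familiar from work on entropic energy conditions (see, e.g., \cite{HLM26}). Our classical approximation to this generator was suggested by the semiclassical Bethe systems of Doyon, H\"ubner and Yoshimura \cite{DHY23}, and one step in its analysis follows the positive commutator method of Mourre \cite{Mou81}.

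We recall the model in Sec.~\ref{sec:model} and state the theorem in Sec.~\ref{sec:qei}. The one-sided boost generator is constructed in Sec.~\ref{sec:potential}. Its classical counterpart, a convex function on spacetime, is studied in Sec.~\ref{sec:classical}. We then compare the two (Secs.~\ref{sec:phase} and \ref{sec:removal}) and show that the error depends only on local data (Sec.~\ref{sec:convex}). The QEI follows in Sec.~\ref{sec:proof}. Open questions are collected in Sec.~\ref{sec:outlook}.

\section{The sinh-Gordon model}\label{sec:model}

Fix a mass $\mu>0$ and a coupling $0<B<2$, and set $\gamma=\pi B/2$, $a=\sin\gamma$. The scattering function is
\[
 S(\theta)=\frac{\sinh\theta-ia}{\sinh\theta+ia}=-e^{i\delta(\theta)},\qquad \delta(\theta)=2\arctan\frac{\sinh\theta}{a}.
\]
The function $\varphi=\delta'$ is even and positive, and it decays exponentially together with its derivatives. One has
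\[
 \hat\varphi(\nu):=\frac1{2\pi}\int\varphi(\theta)e^{i\nu\theta}d\theta=\frac{\cosh((\frac\pi2-\gamma)\nu)}{\cosh(\pi\nu/2)}\le1=\hat\varphi(0).
\]
The minimal solution, normalized to tend to $1$ at real infinity, is
\[
 R(\zeta)=\exp\Big(-\int_\rbb\frac{1-\hat\varphi(\nu)}{2\nu\sinh\pi\nu}\,e^{i\nu(\zeta-i\pi)}d\nu\Big),\qquad 0<\im\zeta<2\pi .
\]
It is analytic in a slightly wider strip, where its only zeros are simple ones at $0$ and $2\pi i$. It continues meromorphically and satisfies \cite{FMS93}
\begin{equation}\label{eq:R}
 R(\zeta)=S(\zeta)R(-\zeta)=R(2\pi i-\zeta),\qquad R(\zeta)R(\zeta+i\pi)=\frac{\sinh\zeta}{\sinh\zeta+ia}.
\end{equation}

The $n$-particle space $\mathcal H_n\subset L^2(\rbb^n)$ consists of the functions
\[
 \Psi_n=\mathsf G_n\Psi_n^F,\qquad \mathsf G_n=\prod_{j<k}e^{i\delta(\theta_k-\theta_j)/2},\qquad \Psi^F_n\text{ antisymmetric}.
\]
On $\bigoplus_n\mathcal H_n$ we have the annihilators $(z(\theta)\Psi)_{n-1}=\sqrt n\,\Psi_n(\theta,\cdot)$ and their adjoints $\zd(\theta)$, the particle number $N$, and the Hamiltonian $H=\sum_jp(\theta_j)$ with $p(\theta)=\mu\cosh\theta$. The boost generator is $K=\sum_j\omega_j$ with $\omega_j=i\partial/\partial\theta_j$, and the PCT operator is $(J\Psi)_n(\theta_1,\dots,\theta_n)=\overline{\Psi_n(\theta_n,\dots,\theta_1)}$. For $\x=(t,x)$, the translation $U(\x)$ multiplies by $\prod_je^{i\mu(t\cosh\theta_j-x\sinh\theta_j)}$, and we write $A(\x)=U(\x)AU(\x)^*$.

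Our domain $\dcal$ consists of the vectors of bounded particle number whose wave functions are smooth and decay, with all derivatives, faster than any exponential. Observables are continuous sesquilinear forms on $\dcal$.

Let $h$ be analytic in $0<\im\theta<\pi$ and smooth up to the boundary, with the same decay. Then
\[
 \phi(h)=\int d\theta\,\big(h(\theta)\zd(\theta)+h(\theta+i\pi)z(\theta)\big)
\]
is the field localized in the left wedge \cite{Lec08}. We say that a form $A$ is \emph{localized to the right of} $\x$ if it commutes with all $U(\x)\phi(h)U(\x)^*$. It is then also localized to the right of every point in the left wedge with tip $\x$. We say that $A$ is \emph{localized to the left of} $\x$ if $JAJ$ is localized to the right of $-\x$.

Commutation with the $\phi(h)$ is the crossing relation of the form factor programme \cite{Smi92,BC15}. By induction on the particle number of the bra vector, it determines $A$ from its form factors, which we write as
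\[
 \langle\Omega,A\zd(\theta_1)\cdots\zd(\theta_n)\Omega\rangle=G_n^A(\theta)\prod_{j<k}R(\theta_j-\theta_k).
\]
With $c_0=-i(2\pi aR(i\pi))^{-1/2}$, put
\begin{equation}\label{eq:Kn}
 \kcal_n^\alpha(\theta)=c_0^n\sum_{\sigma\in\{\pm1\}^n}\prod_j\sigma_je^{i\alpha\sigma_j}\prod_{j<k}\Big(1-\frac{\sigma_j-\sigma_k}2\,\frac{ia}{\sinh(\theta_j-\theta_k)}\Big).
\end{equation}
These functions give the form factors of the exponential fields \cite{KM93,Luk97,BK02}. The \emph{canonical stress-energy tensor} \cite{FMS93,KM93,BK02} has a trace $\Theta=T^{00}-T^{11}$ with
\[
 G_n^\Theta=\frac{\mu^2}{4a}\kcal_n^\gamma\quad\text{for even }n\ge2,\qquad G_n^\Theta=0\quad\text{otherwise}.
\]
If $P$ is the total two-momentum of the $n$ particles, then $T^{00}$ and $T^{11}$ have the form factors $-(P^1)^2G_n^\Theta/P^2$ and $-(P^0)^2G_n^\Theta/P^2$, respectively. The division by $P^2$ creates no new poles for $n\geq4$, because
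\begin{equation}\label{eq:divisible}
 G_n^\Theta\text{ vanishes on the hypersurface }\textstyle\sum_je^{\theta_j}=0\qquad(n\ge3)
\end{equation}
and on its parity image. This known identity expresses energy-momentum conservation; see \cite{FMS93,KM93}, \cite[Sec.~5]{BK02} and \cite[App.~A]{FL09}. Between one-particle vectors we recover the tensor of \cite{BC16}, with the polynomial factor there equal to $1$.

\section{Quantum energy inequalities}\label{sec:qei}

Our result bounds the pressure as well as the energy density, and it keeps track of the averaging time $\tau$. Write $g_\tau(t)=\tau^{-1/2}g(t/\tau)$.

\begin{theorem}\label{thm:main}
Let $0<B<2$ and $0<\beta<1$, and let $g$ be a real Schwartz function. There is a constant $c_g$, depending only on $g$, $B$ and $\beta$, such that for all $0<\tau\le1/\mu$ and all unit vectors $\Psi\in\dcal$,
\begin{align}
 \langle\Psi,T^{11}(g_\tau^2)\Psi\rangle&\ge-c_g\,\tau^{-2}(\mu\tau)^{-\beta},\label{eq:main11}\\
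 \langle\Psi,T^{00}(g_\tau^2)\Psi\rangle&\ge-c_g\,\tau^{-2}(\mu\tau)^{-\beta}-\frac{\mu^2}{4\sin(\pi B/2)}\|g\|_2^2.\label{eq:main00}
\end{align}
\end{theorem}

Every real Schwartz function is of the form $g_\tau$ with $\tau=1/\mu$, so this includes \eqref{eq:qei}. The bound \eqref{eq:main11} is an effect of the interaction. For the free field, a coherent state that is locally homogeneous in space has a pressure proportional to $\cos(2\mu t+\alpha)$, with arbitrary amplitude and phase.

The argument runs as follows. The trace is bounded below pointwise, so that only \eqref{eq:main11} needs work. The expectation value of the tensor is the Hessian of a function $u$ on spacetime. We show that $u$ is close to a convex function $w$ with $w_{xx}\le\varkappa^2w_{tt}$, where the error is sublinear in the energy of the state. Since particles outside a double cone can be removed without affecting $u$ inside, only the \emph{local} energy enters this error. Finally, the inequality for $w$ implies that the pressure on the worldline controls the energy nearby, and this absorbs the error.

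From now on we take $\tau$ as the unit of length, so that $\tau=1$ and $\mu\le1$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $B$, on $\beta$, and on a fixed bounded range for $\x$, but never on $\mu$, on the state, or on the particle number.

\section{A potential for the stress-energy tensor}\label{sec:potential}

Let $\mathcal F$ be the Bose Fock space over $L^2(\rbb,d\nu)$, with annihilators $a_\nu$ and exponential vectors $\Exp f$. For $0<\im\zeta<\pi$, set
\[
 k_\zeta(\nu)=\Big(\frac{1-\hat\varphi(\nu)}{2\nu\sinh\pi\nu}\Big)^{1/2}e^{i\nu(\zeta-i\pi/2)},\qquad\text{so that}\qquad e^{\langle k_{\zeta'},k_\zeta\rangle}=R(\zeta-\bar\zeta')^{-1}.
\]
To a list of charges $\sigma_j=\pm1$ at points $\zeta_j$ we assign the vector
\[
 \vcal(\sigma,\zeta)=\prod_{j<k}R(\zeta_j-\zeta_k)^{\sigma_j\sigma_k}\,\Exp\Big(\sum_j\sigma_jk_{\zeta_j}\Big).
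\]
For real $\alpha$, define
\begin{equation}\label{eq:W}
 W_\alpha\int d\theta\,\psi(\theta)\zd(\theta_1)\cdots\zd(\theta_n)\Omega=c_0^n\sum_\sigma\prod_j\sigma_je^{i\alpha\sigma_j}\int d\theta\,\psi(\theta)\vcal(\sigma,\zeta),
\end{equation}
where $\zeta_j=\theta_j+i0$ if $\sigma_j=1$, and $\zeta_j=\theta_j+i\pi-i0$ if $\sigma_j=-1$. By \eqref{eq:R}, the scalar factor in $\vcal$ is then $\prod_{j<k}R(\theta_j-\theta_k)$ times the last product in \eqref{eq:Kn}. It thus has the exchange symmetry of the $\zd$, and $W_\alpha$ is well defined. Since $\|\vcal\|$ grows only polynomially at the boundary of the strip, $W_\alpha:\dcal\to\mathcal F$ is continuous. For analytic $\psi$ we can integrate over the contours $\im\theta_j=\sigma_jd$ with small $d>0$.

We introduce the forms $E_\alpha=W_\alpha^*W_\alpha\ge0$ and $K_+=W_0^*\hat KW_0$, where
\[
 \hat K=\int_\rbb d\nu\,\Big(\frac{\nu\,a_\nu^\dagger a_\nu}{1-e^{-2\pi\nu}}-\frac{\nu\,(a_\nu a_{-\nu}+a_\nu^\dagger a_{-\nu}^\dagger)}{4\sinh\pi\nu}\Big).
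\]

\begin{lemma}\label{lem:crossing}
$E_\alpha$ and $K_+$ are localized to the right of $0$. Moreover, $JE_\alpha J=E_\alpha$ and $JK_+J=K_+-KE_0$.
\end{lemma}

\begin{proof}
Replace each charge $\sigma'$ at $\zeta'$ in a bra vector $\vcal'$ by a charge $-\sigma'$ at $\bar\zeta'+2\pi i$, and list these in reverse order in front of the charges of a ket vector $\vcal$. Then $\langle\vcal',\vcal\rangle=\prod_{j<k}R(\zeta_j-\zeta_k)^{\sigma_j\sigma_k}$, taken over the combined list. Note that $\hat K$ is the normal ordered form of $\int_0^\infty\nu\,b_\nu^\dagger b_\nu\,d\nu$ with $b_\nu=(1-e^{-2\pi\nu})^{-1/2}(a_\nu-e^{-\pi\nu}a_{-\nu}^\dagger)$. Inserting it multiplies the above product by
\begin{equation}\label{eq:Q}
 -\frac12\sum_{j,k}\sigma_j\sigma_kD(\zeta_j-\zeta_k),\qquad D(\zeta)=\int_\rbb\frac{1-\hat\varphi(\nu)}{4\sinh^2\pi\nu}e^{i\nu\zeta}d\nu,
\end{equation}
again summed over the combined list. Here $D$ is analytic for $|\im\zeta|<2\pi$, and two opposite charges at the same point drop out of \eqref{eq:Q}. Since $\bar c_0=-c_0$, a bra particle of rapidity $\theta$ contributes exactly like a ket particle of rapidity $\theta+i\pi$.

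Let $A=E_\alpha$ or $K_+$. By continuity we may take analytic wave functions and entire $h$. The matrix elements of $A\int h(\theta)\zd(\theta)$ and of $\int h(\theta+i\pi)z(\theta)A$ have the same integrand, with one extra charge $\sigma_0$ at $\zeta_0$ between the bra and ket lists. Only the contours for $\zeta_0$ differ, by $i\pi$. For $\sigma_0=1$, the poles between them are at the negative ket charges $\zeta_k$. There all factors involving $\zeta_0$ or $\zeta_k$ cancel, except those with the ket particles $j$ preceding $k$, which give $S(\theta_j-\theta_k)$ each. The function $1/R$ has residue $iaR(i\pi)$ at $0$, and $2\pi aR(i\pi)c_0^2=-1$. So these poles contribute $-A\int h(\theta+i\pi)z(\theta)$ to the difference. For $\sigma_0=-1$, the poles are at the positive bra charges, and they contribute $\int h(\theta)\zd(\theta)A$ in the same way. Hence $[A,\phi(h)]=0$.

Finally, let $\hat J$ be the second quantization of $f(\nu)\mapsto-\overline{f(-\nu)}$, which maps $k_\zeta$ to $-k_{\bar\zeta+i\pi}$. Then $\hat JW_\alpha=W_\alpha J$ and $\hat J\hat K\hat J=\hat K-d\Gamma(\nu)$, and integration by parts gives $d\Gamma(\nu)W_0=W_0K$. This yields the last two claims.
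\end{proof}

\begin{proposition}\label{prop:potential}
$W_0$ is isometric. The form $K_-:=K_+-K$ is localized to the left of $0$, and
\[
 T^{00}(\x)=\partial_x^2K_+(\x),\qquad T^{11}(\x)=\partial_t^2K_+(\x),\qquad \Theta=\frac{\mu^2}{8a}(E_\gamma+E_{\gamma+\pi}-2)\ge-\frac{\mu^2}{4a}.
\]
\end{proposition}

\begin{proof}
We use a Liouville argument, as in \cite[Lemma~2]{BK02}. Let $X$ be localized both to the left and to the right of $0$, and let $G_m^X=0$ for $m<n$. Suppose that $G_n^X$, as a function of $\theta_1$, is analytic in $|\im\theta_1|<\pi$, meromorphic near the closure, and $o(e^{|\re\theta_1|})$ at infinity. The two commutation relations express $\langle\zd(\theta_1)\Omega,X\zd(\theta_2)\cdots\zd(\theta_n)\Omega\rangle$ through the boundary values of $G_n^X$ at $\theta_1+i\pi-i0$ and at $\theta_1-i\pi+i0$. There are no contact terms, as $G^X_{n-2}=0$, and the factors of $R$ agree by \eqref{eq:R}. So the two boundary values coincide as distributions. Thus $G_n^X$ is entire and $2\pi i$-periodic in $\theta_1$, hence independent of $\theta_1$, and by symmetry constant.

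We have $G_n^{E_\alpha}=\kcal_n^\alpha$. The function $G_n^{K_+}$ is given by \eqref{eq:Kn} with $\alpha=0$ and with \eqref{eq:Q} inserted. In both, the apparent poles at $\theta_1=\theta_k$ cancel by symmetry. The identity $D(\zeta)-D(\zeta-2\pi i)=-iR'(\zeta)/R(\zeta)$ continues $D$ beyond $|\im\zeta|=2\pi$. As $\re\theta_1\to\pm\infty$, the function $\kcal_n^\alpha$ stays bounded, while $\kcal^0_n$ and $G_n^{K_+}$ tend to zero because the terms with $\sigma_1=\pm1$ cancel.

Induction on $n$ with $X=E_0-1$ now gives $E_0=1$, and hence $JK_+J=K_-$. Since $\kcal_n^{\gamma+\pi}=(-1)^n\kcal_n^\gamma$, the formula for $\Theta$ follows as well.

Next, $K(\x)$ is affine in $\x$, so the second derivatives of $K_+(\x)$ at $0$ are localized on both sides. Take $X=(\partial_x^2-\partial_t^2)K_+-\Theta$, for which $G_n^X=P^2G_n^{K_+}-G_n^\Theta$. This vanishes for $n\le1$. For $n=2$ and $\theta=\theta_1-\theta_2\to i\pi$, we find $G_2^{K_+}\sim-a|c_0|^2(\theta-i\pi)^{-2}$ and $P^2\sim-\mu^2(\theta-i\pi)^2$, while $G_2^\Theta=\mu^2a|c_0|^2$. So the constant $G_2^X$ is zero. For $n\ge3$, evaluate at $e^{\theta_1}=-\sum_{k>1}e^{\theta_k}$, where $G_n^{K_+}$ is regular, and use \eqref{eq:divisible}. Thus $G_n^{K_+}=G_n^\Theta/P^2$ for all $n\geq1$, which proves the remaining identities.
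\end{proof}

Termwise estimates of the form factors lose a factor $e^{Cn^2}$. The isometry of $W_0$ allows us to take the logarithm of this factor.

\begin{proposition}\label{prop:rough}
For every $\epsilon>0$, one has $\pm K_+\le C_\epsilon\big(1+\sum_j|\omega_j|+N^2(H/\mu)^\epsilon\big)$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be small and $m(\nu)=(\nu/\sinh\pi\nu)^{1/2}$. Define an isometry by $\iota f=\widehat{mf}\oplus(1-m^2)^{1/2}f$, where the hat is the unitary Fourier transform to a variable $\lambda$. Put $Y_1=d\Gamma(1+|\nu|)$ and $Y_2=d\Gamma((1+|\lambda|)\oplus0)$. We have $\int m^2a_\nu a_{-\nu}d\nu=\int a(\lambda)^2d\lambda$, where the $a(\lambda)$ are annihilators of vectors of fixed norm. For a unit vector $\Phi$,
\[
 |\langle\Phi,a(\lambda)^2\Phi\rangle|\le\|a(\lambda)\Phi\|^2+C\|a(\lambda)\Phi\|\le C(1+|\lambda|)^{1+\epsilon}\|a(\lambda)\Phi\|^2+C(1+|\lambda|)^{-1-\epsilon}.
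\]
Therefore
\begin{equation}\label{eq:Khat}
 \pm\hat K\le C_\epsilon\big(1+Y_1+\Gamma(\iota)^*Y_2^{1+\epsilon}\Gamma(\iota)\big).
\end{equation}

Consider the coherent states $h_{\theta_0,\omega_0}(\theta)=\mathrm{const}\cdot e^{-\cosh(\theta-\theta_0)-i\omega_0\theta}$. Their tensor products $h_\xi$, with $\xi=(\theta_j,\omega_j)_{j\le n}$, resolve the identity on $L^2(\rbb^n)$. Let $V_0$ be the associated isometry $\Psi\mapsto\langle h_\xi,\Psi\rangle$, summed over $n$, and let $P_S$ project onto $\bigoplus\mathcal H_n$. Then $T_1=W_0P_SV_0^*$ and $T_2=\Gamma(\iota)T_1$ are contractions.

On the contours in \eqref{eq:W}, the scalar factor of $\vcal$ is at most $e^{Cn^2}$. With a fixed small $d=d_0$, this gives
\[
 \|e^{d_0Y_1/2}W_0P_Sh_\xi\|\le\exp\big(Cn^2+d_0\textstyle\sum_j|\omega_j|\big).
\]
Now take $d=d_0/(2+\max|\omega_j|)$ instead. Then $\|k_\zeta\|^2\le C\log(1/d)$. Also $|\widehat{mk_\zeta}(\lambda)|\le Ce^{-c|\lambda-\re\zeta|}$ uniformly in the strip, because $mk_\zeta$ is analytic near the real axis and decays exponentially. Hence
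\[
 \|e^{\epsilon Y_2}\Gamma(\iota)\vcal\|\le\exp\big(Cn^2\log(1/d)+Cn\textstyle\sum_je^{2\epsilon|\re\zeta_j|}\big).
\]
We integrate this against $h_\xi$, using $Ae^{2\epsilon|s|}\le c\cosh s+CA^{1+4\epsilon}$ for $A\ge1$. Put
\[
 G_1=C\big(1+n^2+\textstyle\sum_j(|\omega_j|+|\theta_j|)\big),\qquad G_2=C\big(1+n^2\log(2+\max|\omega_j|)+n^{2+4\epsilon}\max e^{4\epsilon|\theta_j|}\big).
\]
For large $C$ and small $c$, both depending on $\epsilon$, the operators $e^{cY_i}T_ie^{-G_i}$ then have Hilbert--Schmidt norm at most $1$. Consequently,
\[
 \|1_{cY_i>2\lambda}T_i\Phi\|\le\|1_{G_i>\lambda}\Phi\|+e^{-\lambda}\|\Phi\|\qquad(\lambda>0).
\]
Squaring and integrating over $\lambda$ gives $T_1^*Y_1T_1\le CG_1$ and $T_2^*Y_2^{1+\epsilon}T_2\le CG_2^{1+\epsilon}$. Furthermore,
\[
 G_1+G_2^{1+\epsilon}\le C\big(1+\textstyle\sum_j|\omega_j|+n^{2+8\epsilon}(\sum_j\cosh\theta_j)^{8\epsilon}\big).
\]
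Conjugation with $V_0$ only convolves each $\omega_j$ and $\theta_j$ with a fixed, rapidly decaying probability density. With \eqref{eq:Khat} and $N\le H/\mu$, we obtain the claim with $16\epsilon$ in place of $\epsilon$.
\end{proof}

\section{Classical configurations}\label{sec:classical}

A \emph{configuration} is a list of $n$ points $(\theta_j,y_j)\in\rbb^2$. We write $p_j=p(\theta_j)$ and $\Hc=\sum_jp_j$, as well as $\varphi_{jk}=\varphi(\theta_j-\theta_k)$ for $j\ne k$ and $\varphi_{jj}=0$. Set
\[
 y_j(\x)=y_j+t\mu\sinh\theta_j-xp_j,\qquad \omega_j(\x)=y_j(\x)+\tfrac12\textstyle\sum_k\varphi_{jk}.
\]
For $I\subset\{1,\dots,n\}$, define
\[
 K_I(\x)=\sum_{j\in I}y_j(\x)-\frac12\sum_{j\in I,\,k\notin I}\varphi_{jk},\qquad F_+=\max_IK_I,\qquad F_-=F_+-\sum_jy_j(\x),\qquad F=F_++F_-.
\]
The function $F_+$ is the classical counterpart of $K_+$; a maximizing set $I$ consists of the particles to the right of $\x$. Both $F_\pm$ are nonnegative, convex, and Lipschitz in $\x$ with constant $2\Hc$. The reflection $(y,\x)\mapsto(-y,-\x)$ exchanges them. We measure configurations by
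\[
 \Lambda=\mu^{-\beta}+\Hc+F(0),\qquad \mcal=1+n^2+\Hc+\textstyle\sum_j|y_j|.
\]
Choosing $I=\{j:y_j>0\}$ shows that $\sum_j|y_j|\le F(0)+Cn^2$, so $\mcal\le\Lambda+Cn^2$.

Since $S(0)=-1$, typical configurations obey a Pauli principle. Divide the $\theta$-axis into columns of width $\Delta=n^{-1/2}$, and the columns into cells of height $2\pi/\Delta$. Call a configuration \emph{regular} if, for every $m$, any $m$ consecutive cells of a column contain at most $(1+n^{-1/8})m+n^{1/4}$ points. Our error term is
\[
 \zcal=\mcal^{20/21}+n^3\,1_{\text{not regular}}.
\]
For a set $A$ of particles, let $f_A(\theta)$ be $\Delta^{-1}$ times their number in the column containing $\theta$.

\begin{lemma}\label{lem:pauli}
Let $u_j=y_j+b(\theta_j)+O(1)$ with $|b|+|b'|\le C(n+p)$, and suppose that the $u_j$ with $j\in A$ all have the same sign. If $w\ge0$ is bounded and Lipschitz, then
\[
 \sum_{j\in A}w(\theta_j)|u_j|\ge\pi\int wf_A^2\,d\theta-C\zcal .
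\]
\end{lemma}

\begin{proof}
In a regular configuration, the $k$-th smallest $|u_j|$ within a column is at least
\[
 \frac{2\pi k}{\Delta(1+n^{-1/8})}-Cn^{3/4}-C\Delta p .
\]
Summation gives first $\int f_A^2\le C\mcal$, and then the claim with error $Cn^{-1/8}\mcal$. For any configuration, the claim holds trivially with error $C\int f_A^2\le Cn^{5/2}$. Now use $\min(n^{-1/8}\mcal,n^{5/2})\le\mcal^{20/21}$.
\end{proof}

Let $L=2+\log(\mcal/\mu)$, so that every $f_A$ is supported in $[-L,L]$. Let $\gcal(\x)=\sum_j\max(-\omega_j(\x),0)$.

\begin{proposition}\label{prop:classical}
There is $\varkappa\ge1$, depending only on $B$, such that for bounded $\x$ and $0<\ell\le1$,
\begin{gather}
 n^2\le CL^3\big(F(\x)+\zcal\big),\label{eq:number}\\
 F_-(\x)\le C\big(\gcal(\x)+\zcal\big)+Cn\big(\gcal(\x)+\zcal\big)^{1/2},\label{eq:removable}\\
 F_+(t+\varkappa\ell,x)+F_+(t-\varkappa\ell,x)\ge F_+(t,x+\ell)+F_+(t,x-\ell)-C\zcal.\label{eq:gain}
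\end{gather}
\end{proposition}

\begin{proof}
Because $\int\varphi=2\pi$, the quadratic form
\[
 Q(f)=\pi\int f^2-\frac12\int f\,(\varphi*f)=\frac14\iint\varphi(\theta-\theta')\big(f(\theta)-f(\theta')\big)^2
\]
is nonnegative. For $f$ supported in $[-L,L]$ and $1\le h\le2$, telescoping gives $\|f\|_2\le CL\|f(\cdot+h)-f\|_2$, hence $\|f\|_2^2\le CL^2Q(f)$. Throughout, we replace double sums of $\varphi_{jk}$ by integrals against the $f_A$, at a cost $Cn^{3/2}\le C\zcal$.

Let $I$ be a maximizing set at $\x$, with complement $I'$, and put
\[
 u_j=K_{I\cup\{j\}}-K_{I\setminus\{j\}}=y_j(\x)+\tfrac12\textstyle\sum_{k\in I}\varphi_{jk}-\tfrac12\sum_{k\in I'}\varphi_{jk}.
\]
Then $u_j\ge0$ on $I$ and $u_j\le0$ on $I'$, and
\begin{equation}\label{eq:Fsplit}
 F(\x)=\Big[\sum_j|u_j|-\pi\int(f_I^2+f_{I'}^2)\Big]+Q(f_I)+Q(f_{I'})+O(\zcal).
\end{equation}
By Lemma~\ref{lem:pauli}, the bracket is at least $-C\zcal$. With $f=f_I+f_{I'}$ we have $n^2\le2L\|f\|_2^2\le CL^3Q(f)$, and \eqref{eq:number} follows.

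For \eqref{eq:removable}, write $F_-=-\sum_{j\in I'}\omega_j+\frac12\sum_{j,k\in I'}\varphi_{jk}$. Split $I'$ into the part $A_1$ where $\omega_j<0$ and the rest $A_2$. Lemma~\ref{lem:pauli} gives $\pi\|f_{A_1}\|_2^2\le\gcal+C\zcal$ and
\[
 F_-\le\gcal-Q(f_{A_2})+\int f_{A_1}(\varphi*f_{I'})+C\zcal .
\]
The integral is at most $Cn\|f_{A_1}\|_2$, as required.

For \eqref{eq:gain}, let $\eta(\theta)=\max(-1,\min(1,\theta/L))$. In terms of the bilinear form associated with $Q$,
\[
 \sum_j\eta(\theta_j)y_j(\x)=\Big[\sum_j\eta(\theta_j)u_j-\pi\int\eta\,(f_I^2-f_{I'}^2)\Big]+Q(\eta f,f_I-f_{I'})+O(\zcal).
\]
Apply Lemma~\ref{lem:pauli} with the weights $1\pm\eta$ on $I$ and $1\mp\eta$ on $I'$. This bounds the modulus of the bracket here by the bracket in \eqref{eq:Fsplit}, up to $C\zcal$. Also, $Q(\eta f)\le2Q(f)+CL^{-2}\|f\|_2^2\le CQ(f)$. Thus
\begin{equation}\label{eq:mourre}
 \Big|\sum_j\eta(\theta_j)y_j(\x)\Big|\le C_0F(\x)+C\zcal,
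\end{equation}
where $C_0$ depends only on $B$. The derivation applies equally, with the same $L$ and $\zcal$, to a subset of the particles whose $y_j$ have been shifted as in Lemma~\ref{lem:pauli}.

Since $\varphi\ge0$, we have $K_{I\cup\tilde I}+K_{I\cap\tilde I}\ge K_I+K_{\tilde I}$. As $y_j(t,x)$ is strictly decreasing in $x$, it follows that maximizing sets at fixed $t$ decrease with $x$. Let $I_0\subset I_1$ be maximizing at $(t,x+\ell)$ and $(t,x-\ell)$, respectively, and let $A=I_1\setminus I_0$. Regard $A$ as a configuration in its own right, with $y_j$ shifted by $\frac12\sum_{k\in I_0}\varphi_{jk}-\frac12\sum_{k\notin I_1}\varphi_{jk}$, and mark its quantities with an index $A$. Then $K_{I_0\cup\tilde I}=K_{I_0}+K^A_{\tilde I}$ for $\tilde I\subset A$. Hence $F_+\ge K_{I_0}+F_+^A$ everywhere, with equality at $(t,x)$ and $(t,x\pm\ell)$. So it suffices to prove \eqref{eq:gain} for $F_+^A$.

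We have $F_+^A(t,x+\ell)=F_-^A(t,x-\ell)=0$. Therefore $F^A(t,x)\le2\ell\Hc_A$, and the second difference of $F_+^A$ in $x$ is at most $\ell\Hc_A$. Particles with $p_j\ge2\mcal^{1/4}$ have $|\theta_j|\ge L/4$, and the others carry an energy of at most $2\mcal^{3/4}$. Thus $\sum_{j\in A}\eta(\theta_j)\mu\sinh\theta_j\ge\Hc_A/5-C\zcal$. Using \eqref{eq:mourre} at the points $(t\pm\varkappa\ell,x)$, we obtain
\[
 F^A(t+\varkappa\ell,x)+F^A(t-\varkappa\ell,x)-2F^A(t,x)\ge\Big(\frac{2\varkappa}{5C_0}-4\Big)\ell\Hc_A-C\zcal .
\]
The left-hand side is twice the second difference of $F_+^A$ in $t$, so $\varkappa=\max(1,15C_0)$ will do.
\end{proof}

\section{Phase space distributions}\label{sec:phase}

We now associate a random configuration with a quantum state. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_2=1$. In the $n$-particle sector, put $s(\theta)=(n+p(\theta))^{1/2}$ and $s_j=s(\theta_j)$, and define
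\[
 g_{\theta_0,y}(\theta)=\mathbf A(\theta,\theta_0)e^{-iy\theta},\qquad \mathbf A(\theta,\theta_0)=s(\theta)^{1/2}\chi\big(s(\theta)(\theta-\theta_0)\big).
\]
Since $\int\mathbf A^2d\theta_0=1$, these vectors resolve the identity with respect to $d\theta_0\,dy/2\pi$. Also $\|g_{\theta_0,y}\|^2=1+O(n^{-1/2})$ and $|\partial_\theta^k\mathbf A|\le C_ks^{k+1/2}$. Let $V$ be the resulting isometry, applied to each variable of $\Psi_n^F$. For a function $X$ of the configuration, set $\Op X=V^*XV$. For a density matrix $\rho$, write $\E X=\rho(\Op X)$; this is the expectation with respect to a probability measure. Note that
\[
 \textstyle\sum_js_j\le\mcal^{3/4}\le\zcal,\qquad \sum_js_j^{3/2}\le\mcal^{7/8}\le\zcal .
\]
By a \emph{state} we mean a density matrix of bounded particle number with $\E\mcal<\infty$.

\begin{lemma}\label{lem:symbols}
(a) $\Op(\sum_jy_j)=K$, and $\Op|y_j|$ differs from $|i\partial_j|$, acting on $\Psi_n^F$, by at most $Cs_j$.

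(b) Given $n$, the probability that the configuration is not regular is at most $Ce^{-n^{1/9}}$.

(c) Suppose that $|\partial X/\partial y_j|\le C$ and $|\partial X/\partial\theta_j|\le Cs_j^2$ for all $j$. Then
\[
 e^{-ib}(\Op X)e^{ib}=\Op\big(X(\theta,y-\nabla b(\theta))\big)
\]
holds up to a form bounded by $Cs_j$ if $b$ is the phase of a bounded translation in the variable $\theta_j$, and up to $C(s_j+s_k)/n$ if $b=\pm\delta(\theta_j-\theta_k)/2$. Replacing $n$ by $n-1$ in the window for the $j$-th variable changes $\Op X$ by at most $Cs_j/n$.
\end{lemma}

\begin{proof}
(a) The first claim holds because $\mathbf A$ is real and $\mathsf G_n$ is boost invariant. In the second, the difference has the kernel
\[
 \frac{\|\mathbf A(\theta,\cdot)-\mathbf A(\theta',\cdot)\|_2^2}{2\pi(\theta-\theta')^2}\le C\min\big(s(\theta)^2,(\theta-\theta')^{-2}\big),
\]
and Schur's test applies.

(b) Let $\Sigma$ be a stack of $m\le n$ consecutive cells, containing $\#$ points. The one-particle operator $q=\Op1_\Sigma$ has trace at most $(1+Cn^{-1/2})m$. Antisymmetry in the variables $2,\dots,n$ gives, for $\lambda>0$,
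\[
 \E\big[\#\,e^{\lambda(\#-1)}\big]=n\Big\langle q_1\prod_{j>1}\big(1+(e^\lambda-1)q_j\big)\Big\rangle\le\E[\#]\,\exp\big((e^\lambda-1)\operatorname{tr}q\big).
\]
With $\lambda=n^{-1/8}/2$ and $n$ large, $\Sigma$ violates regularity with probability at most $C\E[\#]\exp(-n^{1/8}/2)$. The sum of $\E[\#]$ over all such stacks is at most $n^3$.

(c) Expand the phase to first order at the centre of the window, and absorb the linear term into $y$. In each case we then have to compare $g_\xi$, in the one or two variables concerned, with a second resolution of the identity $\tilde g_\xi$. The difference of their amplitudes is supported within $O(1/s)$ of the centre. It obeys the derivative bounds of $\mathbf A$ with an extra factor $\epsilon$, where $\epsilon=1$, $1/n$ and $1/n$ in the three cases. The matrix element of the error between $g_{\xi'}$ and $g_{\xi''}$ is
\[
 \int d\xi\,\big(X(\xi)-X(\xi')\big)\big(\langle g_{\xi'},\tilde g_\xi\rangle\langle\tilde g_\xi,g_{\xi''}\rangle-\langle g_{\xi'},g_\xi\rangle\langle g_\xi,g_{\xi''}\rangle\big).
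\]
The overlaps vanish unless the rapidity labels differ by $O(1/s)$. They decay rapidly in $|y-y'|/s$, and the second factor is of order $\epsilon$. The first factor is at most $C\sum s(1+|y-y'|/s)$, summed over the variables concerned. Schur's test yields the bound $C\epsilon\sum s$.
\end{proof}

We record some consequences. Since $\Lambda\ge\mu^{-\beta}$, we have $L\le C\log(2\mcal\Lambda)$. On regular configurations, \eqref{eq:number} therefore gives $\mcal\le C_\epsilon\Lambda^{1+\epsilon}$ for every $\epsilon>0$. On the others, $\zcal\le\Lambda^{20/21}+Cn^3$. By part (b) and Jensen's inequality,
\begin{equation}\label{eq:EZ}
 \E\zcal\le C(\E\Lambda)^{1-c}.
\end{equation}
For the translated state $\rho_\x=U(\x)^*\rho\,U(\x)$, iterating part (c) gives
\begin{equation}\label{eq:transl}
 |\E_{\rho_\x}F_\pm(0)-\E_\rho F_\pm(\x)|\le C(1+|\x|)^2\,\E_\rho\zcal\qquad\text{for all }\x.
\end{equation}
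Conjugation with a phase whose $j$-th derivative is bounded by $\lambda$ maps $|\omega_j|$ to at most $\sqrt2(|\omega_j|+\lambda)$, since the square root is operator monotone. Applying this to $\mathsf G_n$ and using part (a), we get
\begin{equation}\label{eq:omega}
 \rho\big(\textstyle\sum_j|\omega_j|\big)\le C\,\E\big(F(0)+n^2+\zcal\big).
\end{equation}
Put $\rcal=1+\sum_j|\omega_j|+H$. By the same argument and part (c), the forms $\Op\mcal$, $\rcal$ and the bounded translates of $\rcal$ are comparable on the subspace $N\le n_0$, up to factors polynomial in $n_0$. On their common form domain, the annihilator and creator of a function $h$ are bounded by a polynomial in $n_0$ times $\|h'\|_2+\|(1+p)h\|_2$. By Proposition~\ref{prop:rough}, $K_+(\x)$ extends to all states.

\section{Removal of particles}\label{sec:removal}

We say that a state has \emph{size} $M$ if $\E\Lambda\le M$ and its particle number is at most $M/\mu$. Then $M\ge\mu^{-\beta}$, so that $1/\mu$ and the particle number are polynomially bounded in $M$. Fix such an $M$ and $0\le r\le2$. We construct a dissipative evolution that removes the particles outside the interval $[-r,r]$ at time zero, and that hardly affects the observables inside.

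Choose real translates $\chi_k=\chi_0(\cdot-k)$ of a function $\chi_0\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi_k^2=1$. Choose a smooth $m:\rbb\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Put
\[
 \ell(\theta)=M^{1/4}+p(\theta)^{3/4},\qquad m_k(\omega)=m(\omega/\ell(k)),\qquad \Pi=\textstyle\sum_k\chi_k\,m_k(i\partial)\,\chi_k .
\]
Let $z_{k,\omega}$ be the annihilator of $\chi_k(\theta)e^{-i\omega\theta}$, translated to the point $(0,-r)$, and define
\[
 \lcal_-A=\frac12\sum_k\int\frac{d\omega}{2\pi}\,m_k(\omega)\big(z_{k,\omega}^*[A,z_{k,\omega}]+[z_{k,\omega}^*,A]z_{k,\omega}\big).
\]
Let $\lcal_+$ be the conjugate of $\lcal_-$ under $J$. As $J$ acts on configurations by $y\mapsto-y$, every statement about $\lcal_-$ has a mirror image for $\lcal_+$.

The operator $\Pi$ is bounded on $L^2$ and on the form domain of $|i\partial|+p$. Hence the predual of $\lcal_-+\lcal_+$ is a bounded operator on the trace class operators with $N\le M/\mu$, and also on those with $\rcal^{1/2}\rho\rcal^{1/2}$ of trace class. It is of Lindblad form, so its exponential is a differentiable evolution of states.

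\begin{lemma}\label{lem:local}
Let $A$ be a hermitian form localized to the right of $(0,-r)$, with $\pm A\le CM^C\rcal$ on $N\le M/\mu+1$. Then for every $q$, one has $\pm\lcal_-A\le C_qM^{-q}\rcal$ on $N\le M/\mu$.
\end{lemma}

\begin{proof}
By translation we may take $r=0$. Let $\omega\le-\ell(k)$. Cut off the Fourier transform of $e^{\theta^2}\chi_0(\theta)$ smoothly between the frequencies $|\omega|/4$ and $|\omega|/2$, and multiply the resulting function by $e^{-\theta^2}$. This gives an entire function $\tilde\chi$ with $\tilde\chi-\chi_0=O(|\omega|^{-\infty})$ on $\rbb$ and $\tilde\chi(\cdot-i\pi)=O(e^{\pi|\omega|/2})$, both in exponentially weighted Sobolev norms. Set $h(\theta)=\tilde\chi(\theta-k-i\pi)e^{i\omega(\theta-i\pi)}$.

Then $z_{k,\omega}-\phi(h)$ is the sum of an annihilator and a creator of functions of norm $(1+p(k))\,O(|\omega|^{-\infty})$. As $\phi(h)$ commutes with $A$, the integrand of $\lcal_-A$ is bounded by $(M(1+p(k)))^C\,O(|\omega|^{-\infty})\,\rcal$. Now integrate over $\omega\le-\ell(k)$ and sum over $k$. Only $O(\log2M)$ values of $k$ have $p(k)\le M$.
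\end{proof}

\begin{lemma}\label{lem:dynkin}
Let $\rho$ be a state and $|x|\le3$. Put $\mathrm{err}=C(\E\zcal+M^{3/4})$. Then
\begin{align*}
 \rho(\lcal_-\Op X)&\le\mathrm{err}\qquad\text{for }X=\Hc\text{ and }X=F_+(0,x),\\
 |\rho(\lcal_-\Op F_+(0,x))|&\le\mathrm{err}\qquad\text{if }x\ge-r,\\
 \rho(\lcal_-\Op F_-(0,-r))&\le-\E\,\gcal(0,-r)+\mathrm{err}.
\end{align*}
\end{lemma}

\begin{proof}
Classically, we remove particle $1$ and replace the other $y_k$ by $y_k-\varphi_{1k}/2$. This leaves $K_I$ unchanged for $1\notin I$. Let $DX$ be the resulting change of $X$, and write $\omega=\omega_1(0,-r)$. Since $K_{I\cup\{1\}}-K_I\le\omega_1(\x)$, we have
\[
 -\max(\omega_1(\x),0)\le DF_+(\x)\le0,\qquad DF_-(\x)=DF_+(\x)+\omega_1(\x),\qquad D\Hc=-p_1 .
\]
So $|DX|\le C(|\omega|+p_1)$ in all our cases. If $\omega\le0$, then $DF_+(0,x)=0$ for $x\ge-r$, and $DF_-(0,-r)=\omega$.

The form $\lcal_-\Op X$ conserves the particle number, so consider $\Psi\in\mathcal H_n$. Let $\psi$ be $\Psi$ divided by $\mathsf G_{n-1}(\theta_2,\dots,\theta_n)$ and by the phase of the translation $(0,-r)$ in $\theta_1$. Let $V'$ be the phase space transform of $\psi$, using the window for $n$ in the first variable and the window for $n-1$ in the others. The function $\psi$ differs from $\Psi^F$ by one translation phase and $n-1$ pair phases. Under the corresponding shifts, the labels of $V'$ are $(\theta_1,\omega)$ together with the configuration after removal.

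By Lemma~\ref{lem:symbols}(c), $\Op X$ equals $V'^*XV'$ in these labels, up to an error $C(s_1+\frac1n\sum_ks_k)$. The operator $\Pi_1$ is bounded and moves $\theta_1$ by at most $2$. The definition of $\lcal_-$ therefore gives
\begin{equation}\label{eq:gen}
 \langle\Psi,(\lcal_-\Op X)\Psi\rangle=n\re\langle V'\Pi_1\psi,DX\,V'\psi\rangle+O\big(\E\textstyle\sum_js_j\big).
\end{equation}

Put $\bar m(\theta_0,\omega)=\sum_k\chi_k(\theta_0)^2m_k(\omega)$. This is $0$ for $\omega\ge0$ and $1$ for $\omega\le-C\ell(\theta_0)$. We claim the one-particle estimate
\begin{equation}\label{eq:comm}
 \big\|w^{-1/2}(|\omega|+p)(V\Pi-\bar mV)\psi\big\|\le C\|w^{1/2}\psi\|,\qquad w=s^{3/2}+\ell .
\end{equation}
View $\mathbf A_k=\chi_k\mathbf A$ as a function of $\theta$ with values in $L^2(d\theta_0)$. Its first two derivatives are $O(s)$ and $O(s^2)$. The vector $(V\Pi-\bar mV)\psi$ is the Fourier transform in $\theta$ of
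\[
 \sum_k[\mathbf A_k,m_k(i\partial)]\chi_k\psi+\sum_km_k(i\partial)\,\mathbf A\,\big(\chi_k(\theta)^2-\chi_k(\theta_0)^2\big)\psi .
\]
The $k$-th terms are supported in $|\theta_0-k|\le2$, so we may treat $s$, $\ell$ and $p$ as constants.

The second sum has norm $O(1/s)$, and its transform vanishes unless $|\omega|\le C\ell$. In the first sum, the commutator has a kernel bounded by $Cs(1+\ell|\theta-\theta'|)^{-2}$, hence norm $O(s/\ell)$. To include the factor $\omega$, let $b(\omega)=\omega m_k(\omega)$. The kernel of $b(i\partial)$ is bounded off the diagonal by $C|\theta-\theta'|^{-2}(1+|\theta-\theta'|)^{-2}$. The kernel of $[b(i\partial),\mathbf A_k]-i\mathbf A_k'\,b'(i\partial)$ carries in addition a Taylor remainder, which is at most $C\min(s^2|\theta-\theta'|^2,s|\theta-\theta'|)$. So $[b(i\partial),\mathbf A_k]$, and with it $i\partial[\mathbf A_k,m_k(i\partial)]$, has norm $O(s\log2s)$. Since $s\log2s+ps/\ell+(\ell+p)/s\le Cw$, we obtain \eqref{eq:comm}.

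By \eqref{eq:comm}, we may replace $V'\Pi_1$ by $\bar mV'$ in \eqref{eq:gen}. The error is
\[
 C\,\E\textstyle\sum_jw(\theta_j)\le C\,\E(\zcal+nM^{1/4})\le\mathrm{err}.
\]
The first two claims now follow from the properties of $DX$. For the third, $\bar m\,DX=\bar m\,\omega\le-\max(-\omega,0)+C\ell$. We convert the expectation of $\max(-\omega,0)$ from $V'$ back to $V$ by Lemma~\ref{lem:symbols}(c).
\end{proof}

Let $D_r=\{|t|+|x|<r\}$. For a real measure $k$ on $\rbb^2$, let $\|k\|$ be the sum of the total variations of $\partial_t^ik$ for $i=0,\dots,3$. Call $k$ \emph{balanced} if it annihilates all affine functions. In that case $K_+(k)=K_-(k)$. If also $k$ is supported in $D_r$, this form is localized to the right of $(0,-r)$ and to the left of $(0,r)$.

For $0<d\le1$, set
\[
 F_{\rm out}=F_-(0,-r)+F_+(0,r),\qquad \tcal=d^{-1}\big(F_+(0,-r-d)-F_+(0,-r)-F_+(0,r)+F_+(0,r+d)\big).
\]
The quantity $\tcal$ is unchanged if $F_+$ is replaced by $F_-$. Using this, one checks that $\Hc\le\tcal+F_{\rm out}/d$. Also $|F(0)-F_{\rm out}|\le2r\Hc$, so
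\begin{equation}\label{eq:trapez}
 \Lambda\le\mu^{-\beta}+C\tcal+CF_{\rm out}/d .
\end{equation}

\begin{proposition}\label{prop:cool}
Let $\rho$ have size $M$. There is a state $\bar\rho$, whose particle number is no larger than that of $\rho$, such that
\[
 \bar\E F_{\rm out}\le CM^{1-c},\qquad \bar\E\tcal\le\E\tcal+Cd^{-1}M^{1-c},\qquad |(\bar\rho-\rho)(K_+(k))|\le CM^{-1}\|k\|
\]
for all balanced $k$ supported in $D_r$. Moreover,
\begin{equation}\label{eq:window}
 |\rho(K_+)-\E F_+(0)|\le CM^{1-c}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_\lambda$, $\lambda\ge0$, be the evolution of $\rho$ under $\lcal_-+\lcal_+$. Let $c_1\le1/4$ be admissible as the exponent $c$ in \eqref{eq:EZ}. The function $Y=\mu^{-\beta}+\Hc+F_{\rm out}$ is comparable to $\Lambda$. By Lemma~\ref{lem:dynkin} and its mirror image,
\[
 \frac d{d\lambda}\E_\lambda Y\le-\E_\lambda\big(\gcal(0,-r)+\gcal'\big)+C(\E_\lambda Y+M)^{1-c_1},
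\]
where $\gcal'$ is the mirror image of $\gcal(0,-r)$. So $\E_\lambda\Lambda\le CM$ up to the time $\lambda_1=M^{c_1/2}$, and the accumulated errors are $O(M^{1-c_1/2})$. Let $\bar\rho$ be the average of $\rho_\lambda$ over $[0,\lambda_1]$. Then $\bar\E(\gcal(0,-r)+\gcal')\le CM^{1-c_1/2}$.

For $n\le M/\mu$, either $\mcal$ is polynomially bounded in $M$ or $n^2\le\zcal$. Hence \eqref{eq:number} gives
\begin{equation}\label{eq:numberM}
 n^2\le C\log^3(2M)\,\big(F(0)+\zcal\big).
\end{equation}
Now \eqref{eq:removable}, its mirror image and the Cauchy--Schwarz inequality yield the bound for $F_{\rm out}$. The bound for $\tcal$ follows from Lemma~\ref{lem:dynkin}. The one for $K_+(k)$ follows from Lemma~\ref{lem:local}, because $\rho_\lambda(\rcal)\le CM^C$.

For \eqref{eq:window}, take $r=0$. By Lemma~\ref{lem:symbols}(a), $K_+-\Op F_+(0)=K_--\Op F_-(0)$. We use the left-hand side for $\lcal_-$ and the right-hand side for $\lcal_+$. Lemmas~\ref{lem:local} and \ref{lem:dynkin} then show that its expectation values in $\rho$ and $\bar\rho$ differ by $O(M^{1-c})$.

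In the state $\bar\rho$, the expectations of $F(0)=F_{\rm out}$, of $n^2$ and of $\sum_j|\omega_j|$ are all $O(M^{1-c})$, by \eqref{eq:numberM} and \eqref{eq:omega}. There is $q=q(\beta)$ such that $N^2(H/\mu)^\epsilon\le M^{q\epsilon}N^2+H^{1/2}$ for $N\le M/\mu$ and $\epsilon\le1/4$; to see this, distinguish whether or not $H/\mu\le M^q$. With $\epsilon$ small, Proposition~\ref{prop:rough} gives $|\bar\rho(K_+)|\le CM^{1-c}$, and \eqref{eq:window} follows.
\end{proof}

\section{Approximation by convex functions}\label{sec:convex}

For a state $\rho$, consider the functions
\[
 u(\x)=\rho(K_+(\x)),\qquad v(\x)=\E F_+(\x).
\]
The second one is convex, with Lipschitz constant at most $2\E\Lambda$.

The particle number of a general state is not bounded in terms of $\E\Lambda$, so the state need not have size comparable to $\E\Lambda$. Time averaging repairs this. For $E\ge1$ we have
\[
 \rho^E:=\int d\lambda\;\chi(H/E-\lambda)\,\rho\,\chi(H/E-\lambda)=\int dt\,\nu_E(t)\,\rho_{(t,0)},
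\]
where $\nu_E(t)=E\nu(Et)$ and $\nu$ is an even Schwartz probability density. So $\rho^E$ is a mixture of states whose energy lies in an interval of length $2E$. Since $N\le H/\mu$, each of these has a size $M_\lambda=C(\E_\lambda\Lambda+E)$. By \eqref{eq:transl}, the mean of $M_\lambda$ is at most $C(\E\Lambda+E)$.

\begin{lemma}\label{lem:global}
Let $\E\Lambda\le M$, and let $k$ be supported in $D_2$. Then
\[
 |(u-v)(k)|\le C\|k\|M^{1-c},\qquad |u(k)-u(\nu_E*k)|\le C\|k\|E^{-2}M,
\]
where the convolution is taken in $t$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:window} to the components of $(\rho_\x)^E$. Jensen's inequality and \eqref{eq:transl} give
\[
 |\nu_E*(u-v)|(\x)\le C(1+|\x|)^2(M+E)^{1-c}\qquad\text{for all }\x .
\]
Let $|k|$ be the total variation of $k$ with the weight $(1+|\x|)^2$. Decompose $k$ dyadically in the frequency conjugate to $t$, and divide each piece by $\hat\nu_{2^j}$; this is possible since $\hat\nu(0)=1$. We obtain $k=\sum_{j\ge0}\nu_{2^j}*k_j$ with $|k_j|\le C2^{-j}(|k|+|\partial_tk|)$. Summation over $j$ yields
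\[
 |(u-v)(k)|\le C(|k|+|\partial_tk|)M^{1-c},
\]
with no condition on the support. This gives the first claim. For the second, apply the same bound to $k-\nu_E*k$, whose norm on the right-hand side is $O(E^{-2}\|k\|)$, and use $|v|\le C(1+|\x|)M$.
\end{proof}

We now replace the total size $M$ by a local quantity. For an open set $\ocal$, let $\ecal(\ocal)$ be the supremum of $|\int f\,\partial^2u|$ over all second partial derivatives $\partial^2$ and all real $f\in C_c^\infty(\ocal)$ with $\|f\|_{C^5}\le1$.

\begin{proposition}\label{prop:local}
For every state there is a smooth convex function $w$ such that $w_{xx}\le\varkappa^2w_{tt}$ on $D_1$, and such that
\[
 |(u-w)(k)|\le C\|k\|\big(\ecal(D_2)+\mu^{-\beta}\big)^{1-c}
\]
for all balanced $k$ supported in $D_1$.
\end{proposition}

\begin{proof}
\emph{One step.} Let $\E\Lambda\le M$ and $1\le r<r+3d\le2$. Take $E=M^{3/4}$, and apply Proposition~\ref{prop:cool} to each component of $\rho^E$. Let $\rho'$ be the resulting mixture. By Lemma~\ref{lem:global},
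\begin{equation}\label{eq:step1}
 |(u'-u)(k)|\le CM^{-1/2}\|k\|\qquad\text{for balanced $k$ supported in }D_r .
\end{equation}
By \eqref{eq:trapez} and \eqref{eq:transl}, we have $\E'\Lambda\le\mu^{-\beta}+C\E\tcal+Cd^{-1}M^{1-c}$.

Here $\E\tcal$ is a second difference of $v$ on $\overline{D_{r+d}}$. Since $v$ is convex, its Hessian is dominated by the measure $v_{tt}+v_{xx}$. By Poincar\'e's inequality, the $L^1$ distance of $v$ from a suitable affine function on $D_{r+2d}$ is at most $C$ times the mass of this measure. By convexity, the uniform distance on $D_{r+d}$ is larger by at most a factor $Cd^{-2}$. Hence
\[
 \E\tcal\le Cd^{-3}\int f\,(v_{tt}+v_{xx}),
\]
where $f\in C_c^\infty(D_{r+3d})$ is a nonnegative cutoff equal to $1$ on $D_{r+2d}$. Replacing $v$ by $u$ with Lemma~\ref{lem:global}, we find constants $C_2$ and $0<c_2<1$ with
\begin{equation}\label{eq:step2}
 \E'\Lambda\le C_2d^{-C_2}\big(\mu^{-\beta}+\ecal(D_{r+3d})+M^{1-c_2}\big).
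\end{equation}

\emph{Iteration.} Put $r_j=2-2^{-j}$, and
\[
 M_0=C_3\big(\ecal(D_2)+\mu^{-\beta}\big),\qquad M_{j+1}=M_j^{1+c_2},
\]
with a large constant $C_3$. Choose $j_0$ with $\E\Lambda\le M_{j_0}$, and set $\rho^{(j_0)}=\rho$. For $j<j_0$, obtain $\rho^{(j)}$ from $\rho^{(j+1)}$ by the above step, with $M=M_{j+1}$, $r=r_j$ and $r+3d=r_{j+1}$.

We claim that $\E^{(j)}\Lambda\le M_j$, and that $|(u^{(j)}-u)(k)|\le\|k\|$ for balanced $k$ supported in $D_{r_j}$. We argue by downward induction. The errors \eqref{eq:step1} add up to at most $C\sum_iM_i^{-1/2}\le1$ if $C_3$ is large. Then \eqref{eq:step2} gives
\[
 \E^{(j)}\Lambda\le C2^{C_2j}\big(M_0/C_3+M_j^{1-c_2^2}\big).
\]
Since $M_j\ge M_0^{1+c_2j}$ and $M_0\ge C_3$, this is at most $M_j$ for all $j$, once $C_3$ is large. The choice of $C_3$ does not depend on $j_0$.

\emph{Smoothing.} By Lemma~\ref{lem:global}, the convex function $v^{(0)}$ approximates $u$ on $D_1$ with an error $C\|k\|M_0^{1-c}$. It has Lipschitz constant $2M_0$, and by \eqref{eq:EZ} it obeys \eqref{eq:gain} with an error $CM_0^{1-c}$. Mollify it on the scale $h=M_0^{-c/7}$. This changes it by $O(hM_0)$, and the resulting function $\tilde w$ has third derivatives $O(M_0h^{-2})$. Taylor expansion in \eqref{eq:gain} with $\ell=h^3$ gives $\varkappa^2\tilde w_{tt}\ge\tilde w_{xx}-ChM_0$ on $D_1$. Now take $w=\tilde w+ChM_0t^2$.
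\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\Psi\in\dcal$ be a unit vector. Then $u$ is smooth, its derivatives are polynomially bounded, and $u_{tt}=\langle\Psi,T^{11}\Psi\rangle$. The form $K_+$ does not depend on the mass. Hence $\x\mapsto u(\x_0+d\x)$ is the corresponding function for a translated vector in the model of mass $d\mu$. So Proposition~\ref{prop:local} applies to every double cone of radius $d\le1$, with constants polynomial in $1/d$.

\begin{lemma}\label{lem:bump}
There are $0<t_0<1$ and a nonnegative $f_*\in C^5(\rbb)$, supported in $[-1,1]$ and independent of $\Psi$ and $\mu$, with the following property. If $f\ge0$ is supported in $[-t_0,t_0]$ and $\|f\|_{C^5}\le A$, then
\[
 \int(f_*+f)(t)\,u_{tt}(t,0)\,dt\ge-C_A\,\mu^{-\beta}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=2\varkappa+\varkappa^2$ and $\Phi(t,x)=t^2+\lambda|x|$. Let $b_j=1-2^{-j-1}$, $\ocal_j=\{\Phi<b_j\}$ and $\ecal_j=\ecal(\ocal_j)$. Choose smooth, nonincreasing functions $G_j$ with $G_j'=-1$ on $[0,b_j]$ and $G_j=0$ on $[b_j+2^{-j-3},\infty)$, whose derivatives up to order six are $O(2^{Cj})$. Set $f_j(t)=G_j(t^2)$. Integration by parts in the half-planes $\pm x>0$ gives
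\begin{equation}\label{eq:sideways}
 2\int f_j(t)\,u_{tt}(t,0)\,dt=\iint|G_j'(\Phi)|\,\big(\lambda u_{tt}-2t\sgn(x)\,u_{tx}\big)\,dt\,dx .
\end{equation}

Subtract from the right-hand side a term $\int f\,\partial^2u$ as in the definition of $\ecal_j$. Suppose that $u$ is replaced by a convex function $w$ with $w_{xx}\le\varkappa^2w_{tt}$. Then $|w_{tx}|\le\varkappa w_{tt}$, and the resulting integrand is pointwise nonnegative by our choice of $\lambda$.

Now split the integrand with a smooth partition of unity, subordinate to double cones of radius $c2^{-j}$ whose doubles lie in $\ocal_{j+1}$. Each piece has the form $u(k)$ with $k$ balanced and $\|k\|\le C2^{Cj}$. The discontinuity at $x=0$ is harmless, since $k$ may be a measure in $x$. Proposition~\ref{prop:local} thus yields
\[
 \ecal_j\le2\int f_j\,u_{tt}(t,0)\,dt+C2^{Cj}(\ecal_{j+1}+\mu^{-\beta})^{1-c}.
\]
By Young's inequality, for every $0<q<1$ the last term is at most $q\ecal_{j+1}+\mu^{-\beta}+C_q2^{Cj/c}$. Fix $q$ so small that $q2^{C/c}<1$ and that $f_*=\sum_jq^jf_j$ converges in $C^5$. Multiply by $q^j$ and sum over $j$. The $\ecal_j$ are bounded for the given $\Psi$, so the sum telescopes to
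\begin{equation}\label{eq:control}
 \ecal_0\le2\int f_*\,u_{tt}(t,0)\,dt+C\mu^{-\beta}.
\end{equation}

Finally, choose $t_0$ with $D_{4t_0}\subset\ocal_0$. Apply Proposition~\ref{prop:local} on $D_{2t_0}$ to $k=f''(t)\,dt\otimes\delta_{x=0}$. Since $w(k)\ge0$, this gives
\[
 \int f\,u_{tt}(t,0)\,dt\ge-CA(\ecal_0+\mu^{-\beta})^{1-c}\ge-\tfrac12\ecal_0-C_A\mu^{-\beta}.
\]
Adding half of \eqref{eq:control} proves the claim.
\end{proof}

It remains to write $g^2$ as a sum of functions of this type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:potential}, \eqref{eq:main00} follows from \eqref{eq:main11}. For the latter we may assume $\|g\|_{C^5}\le1$. On the open set $\{g\ne0\}$, define
\[
 \ell=\epsilon_0\,\frac{|g|}{|g|^{1/2}+|g'|},
\]
with a small numerical constant $\epsilon_0$. Taylor's formula shows that $g$ and $\ell$ change by at most a factor $2$ within a distance $10\,\ell(t)$ of any point $t$. Also, $\ell^m|g^{(m)}|\le|g|$ for $m\le5$.

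We can therefore choose points $t_i$, with $\ell_i=\ell(t_i)$, such that the intervals $|t-t_i|\le t_0\ell_i/2$ cover $\{g\ne0\}$, while the intervals $|t-t_i|\le\ell_i$ have bounded overlap. Let $\vartheta_i$ be a partition of unity supported in $|t-t_i|\le t_0\ell_i$, with $|\vartheta_i^{(m)}|\le C\ell_i^{-m}$. For a small constant $\epsilon_1$, the function
\[
 h(t)=\epsilon_1\sum_ig(t_i)^2f_*\big((t-t_i)/\ell_i\big)
\]
satisfies $h\le g^2$. Writing $g^2=h+\sum_i\vartheta_i(g^2-h)$, we obtain
\[
 g(t)^2=\epsilon_1\sum_ig(t_i)^2\,(f_*+f^{(i)})\big((t-t_i)/\ell_i\big),
\]
where the $f^{(i)}$ are nonnegative, supported in $[-t_0,t_0]$, and uniformly bounded in $C^5$. Lemma~\ref{lem:bump}, rescaled to each interval, gives
\begin{align*}
 \langle\Psi,T^{11}(g^2)\Psi\rangle&\ge-C\sum_ig(t_i)^2\,\ell_i^{-1}(\mu\ell_i)^{-\beta}\\
 &\ge-C\mu^{-\beta}\int_{g\ne0}\big(|g|^{1-\beta/2}+|g'|^{2+\beta}|g|^{-\beta}\big)\,dt .
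\end{align*}
The first term is integrable because $g$ is a Schwartz function. For the second, integration by parts on each component of $\{g\ne0\}$ gives the bound $\frac{1+\beta}{1-\beta}\int|g|^{1-\beta}|g'|^\beta|g''|\,dt<\infty$. This proves \eqref{eq:main11}.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}\label{sec:outlook}

The one-particle inequality of \cite{BC16} extends, in the sinh-Gordon model, to all particle numbers with a single constant. The same holds for the pressure, and the trace of the stress-energy tensor is bounded below even without averaging.

The theorem is not optimal in two respects. The constant $c_g$ comes from a long chain of estimates, and we do not obtain a useful value for it. Also, the bound diverges like $\tau^{-2-\beta}$ at short averaging times, for any $\beta>0$, whereas the conformal inequalities \cite{Fla97,FH05} suggest $\tau^{-2}$. The loss arises from our estimates for the range of rapidities, which grows like $\log(1/\mu\tau)$. We have not been able to remove it.

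We have treated only the canonical tensor, and we make no claim about the generalized sinh-Gordon and Ising models of \cite{BC16}. The condition $\hat\varphi\le1$ entered our proof twice, in the construction of $W_\alpha$ and in the positivity of $Q$. It fails as soon as the scattering function has two sinh-Gordon factors. It is an open question whether this condition is necessary for a QEI that is uniform in the particle number.

\end{document}
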